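\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{rem}[theorem]{Remark}
\newenvironment{remark}{\begin{rem}\rm}{\end{rem}}
\newcommand{\prf}{{\em Proof}. }
\newcommand{\qed}{\hspace*{\fill}$\Box$}
\newcommand{\kc}{{\cal C}}
\newcommand{\kf}{{\cal F}}
\newcommand{\kh}{{\cal H}}
\newcommand{\kk}{{\cal K}}
\newcommand{\kn}{{\cal N}}
\newcommand{\IR}{{\mathbb R}}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\newcommand{\re}{\mathop{\rm Re}\nolimits}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\Large\bf Powers of harmonic forms on hyperk\"ahler manifolds}

\bigskip\bigskip

All powers of a K\"ahler form are harmonic. For another harmonic $(1,1)$-form
$\alpha$ this would be a coincidence, but it is not easy to prove that
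the coincidence does not occur.

Huybrechts \cite[Prop.\ 2.3, 3.2]{H} studied the top power on a compact
K\"ahler manifold $(X,\omega)$ of dimension $N$. He proved that $\alpha^N$ is
harmonic for all harmonic $(1,1)$-forms $\alpha$ exactly when the space
$\kh^{1,1}(\omega)$ of these forms is the same for all K\"ahler forms with
proportional volume forms. He deduced that \emph{some} $\alpha^N$ is not harmonic,
provided that the K\"ahler cone is smaller than the positive cone. Guo and Zheng \cite{GZ} have recently
extended this to Hermitian metrics and shown that it suffices for the
nef cone to be smaller than the pseudoeffective cone. Nagy \cite{N} showed
that harmonic $(1,1)$-forms have constant eigenvalues if all products of
harmonic two-forms are harmonic, and that irreducible hyperk\"ahler metrics in
real dimension eight are not geometrically formal.

The criteria of \cite{H} and \cite{GZ} say nothing about a very general hyperk\"ahler
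manifold, for there the cones agree. Huybrechts expected that
$\kh^{1,1}(\omega)$ varies with the Ricci-flat form $\omega$ all the same \cite[Sect.\ 5]{H}. He proved this for
K3 surfaces, where he also predicted that \emph{every} non-zero real primitive
harmonic $(1,1)$-form has a non-harmonic square \cite[Rem.\ 4.3]{H}.

\bigskip

We confirm both expectations for irreducible hyperk\"ahler manifolds $X$ of any dimension $N=2n$, with no
hypothesis on the cones or on the K\"ahler metric. The main result
(Thm.\ \ref{main}) is the following.
\begin{quote}\em
Let $\omega$ be any K\"ahler form on $X$ and let $\alpha\notin\IR\omega$ be a real
harmonic $(1,1)$-form. Then the length of $\alpha$ is not constant, and no
non-zero power $\alpha^k$, $k\geq2$, is harmonic.
\end{quote}
The dependence of $\kh^{1,1}(\omega)$ on $\omega$ is as strong as it
can be: this space determines $\omega$ up to a scalar among all K\"ahler forms
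(Thm.\ \ref{torelli}).

A power $\alpha^k$ with $k\leq N$ could only vanish identically if the class of $\alpha$
is isotropic and $k\geq n+2$. For general K\"ahler metrics we have not excluded this.
For Ricci-flat metrics we have, and the answer is then complete (Thm.\ \ref{ricci}).
\begin{quote}\em
If a real two-form $\alpha$ is harmonic for a hyperk\"ahler metric on $X$
and not parallel, then none of $\alpha^2,\ldots,\alpha^N$ is harmonic.
\end{quote}

For a single harmonic $\alpha$, harmonicity of $\alpha^N$ means that two of the $N$
symmetric functions of the eigenvalues are constant. Of the
others one only knows the averages. We show that on a hyperk\"ahler manifold
these averages are extremal, which forces the eigenvalues to be constant
(Sect.\ \ref{eigen} and \ref{cone}). The two eigenspaces then define
Lagrangian foliations with complete special K\"ahler leaves, and this
contradicts irreducibility (Sect.\ \ref{lag}). Vanishing powers need a different
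argument, which follows the Ricci-flat metrics to the boundary of the positive cone.

\section{Preparations}\label{prep}

Let $(X,\omega)$ be a compact connected K\"ahler manifold of dimension $N$, with
complex structure $I$ and metric $g$. The mean value of a function $f$ with
respect to $\omega^N$ is denoted by $\langle f\rangle$, and
$\kh^{1,1}(\omega)$ is the space of \emph{real} harmonic $(1,1)$-forms.

A real $(1,1)$-form can be written as $\alpha=\omega(A\,\cdot\,,\cdot)$ with $A$
hermitian. We call the eigenvalues $\lambda_1,\ldots,\lambda_N$ and the complex
rank of $A$ the eigenvalues and the rank of $\alpha$. Then
$|\alpha|^2=\sum\lambda_i^2$, and we put
$$P_\alpha(t)=\prod(\lambda_i-t)=(\alpha-t\omega)^N/\omega^N .$$
By the K\"ahler identities, a closed $\alpha$ is harmonic if and only if $\sum\lambda_i$ is
constant. The form $\alpha^N$ is harmonic if and only if $\prod\lambda_i$ is constant.

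In this paper a \emph{hyperk\"ahler manifold} is compact, K\"ahler and simply
connected, and its holomorphic two-forms are the multiples of a symplectic form $\sigma$. We write $N=2n$.
Three groups of known facts will be used; see \cite{Bea,Fu,H99} for the first two.

\medskip

{\bf (a)} The Beauville--Bogomolov form $q$ satisfies the Fujiki relation
$\int_X\gamma^N=c_Xq(\gamma)^n$ on $H^2(X)$, with $c_X>0$. The subspace $H^{1,1}(X,\IR)$ is
orthogonal to $\sigma$ and has signature $(1,h^{1,1}-1)$. If $q(\gamma)=0$, then
$\gamma^{n+1}=0$ in cohomology \cite{V96}. The positive cone $\kc_X$ is the
component of $\{q>0\}\subset H^{1,1}(X,\IR)$ containing the K\"ahler cone $\kk_X$.

\medskip

{\bf (b)} Each K\"ahler class contains a unique Ricci-flat K\"ahler form $\omega$, which
depends smoothly on the class. Its metric, a hyperk\"ahler metric, has
holonomy ${\rm Sp}(n)$. It is K\"ahler for a two-sphere of complex structures $L$,
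spanned by $I,J,K=IJ$, with K\"ahler forms $\omega_L$, and one can scale $\sigma$ so that
$\sigma=\omega_J+i\omega_K$. Every real harmonic two-form is a sum
$c\,\omega_L+\beta$, where $\beta$ is harmonic and invariant under the unit quaternions. The
invariant harmonic forms are the primitive elements of $\kh^{1,1}(\omega)$.
For such a form $A$ anticommutes with $J$, so the eigenvalues come in pairs $\pm\lambda$.

\medskip

{\bf (c)} If $X$ contains no curves, then $\kk_X=\kc_X$ \cite{Bou,H03}.
This applies to $(X,L)$ for all but countably many $L$. Indeed, the periods of
$\omega_I,\omega_J,\omega_K$ over a curve in $(X,L)$ form a positive multiple of the unit vector $L$,
so the homology class of the curve determines $L$.

\medskip

Now let $\omega$ be any K\"ahler form on a hyperk\"ahler manifold and let
$\alpha\in\kh^{1,1}(\omega)\setminus\IR\omega$. By (a) the polynomial
$q(\alpha-t\omega)$ has two real roots $a<b$, with $ab=q(\alpha)/q(\omega)$, and
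\begin{equation}\label{mean}
\langle P_\alpha(t)\rangle=(a-t)^n(b-t)^n.
\end{equation}
As the trace is constant, the coefficients of $t^{N-1}$ and $t^{N-2}$ give
\begin{equation}\label{moments}
\sum\lambda_i=n(a+b),\qquad\Big\langle\sum\lambda_i^2\Big\rangle=n(a^2+b^2).
\end{equation}

\section{When the eigenvalues are constant}\label{eigen}

In this section $(X,\omega)$ is any compact K\"ahler manifold. We first show that
a mean characteristic polynomial with only two roots leaves no room for the
eigenvalues to vary, once a single convex function of them is under control.

\begin{proposition}\label{convex}---
Let $\alpha\in\kh^{1,1}(\omega)$ satisfy
$\langle P_\alpha(t)\rangle=(a-t)^m(b-t)^{N-m}$ with $a<b$ and $0<m<N$.
Assume one of the following.

{\it i)} There is a smooth function $\psi$ with $\psi''>0$, defined on an open
interval containing $a$, $b$ and all eigenvalues of $\alpha$, such that everywhere on $X$
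$$\sum\psi(\lambda_i)\leq m\psi(a)+(N-m)\psi(b).$$

{\it ii)} One has $a<0<b$, the form $\alpha^N$ is harmonic, and $\alpha$ has
exactly $m$ negative eigenvalues at each point.

Then at each point the eigenvalues of $\alpha$ are $a$ and $b$, with multiplicities $m$ and $N-m$.
\end{proposition}

\prf We have $\sum\lambda_i=ma+(N-m)b$, so it is enough to show that
$\lambda_i\in\{a,b\}$. In case {\it ii)} put $\psi(x)=x^2$. For $s\in(a,b)$ let
$$f(x)=\log|x-s|-c_1x-c_2\psi(x),$$
where $c_1,c_2$ are determined by $f'(a)=f'(b)=0$, that is, by
$$c_1+c_2\psi'(a)=-\frac1{s-a},\qquad c_1+c_2\psi'(b)=\frac1{b-s}.$$
Then $c_2>0$, so $f$ is strictly concave on either side of $s$. Hence $a$ is the only
maximum point of $f$ to the left of $s$, and $b$ is the only one to the right.

Assume {\it i)}. There is a $\tau\in(0,1)$, independent of $s$, with
$\psi(b)-\psi(a)=(b-a)((1-\tau)\psi'(a)+\tau\psi'(b))$. Thus
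$$f(a)-f(b)=\log\frac{s-a}{b-s}+(b-a)\Big(\frac\tau{b-s}-\frac{1-\tau}{s-a}\Big).$$
This tends to $-\infty$ for $s\to a$ and to $+\infty$ for $s\to b$, so we can
choose $s$ with $f(a)=f(b)$. Then $f\leq f(a)$, with equality only at $a$ and $b$.
At every point of $X$ we obtain
$$\log|P_\alpha(s)|=\sum f(\lambda_i)+c_1\sum\lambda_i+c_2\sum\psi(\lambda_i)
\leq\log\big|(a-s)^m(b-s)^{N-m}\big|.$$
In other words, $|P_\alpha(s)|\leq|\langle P_\alpha(s)\rangle|$. For a continuous
function this forces equality everywhere. Hence $f(\lambda_i)=f(a)$ for all $i$.

Assume {\it ii)} and take $s=0$. We have $\prod\lambda_i=a^mb^{N-m}$. The hypothesis on the signs gives
$$\sum f(\lambda_i)\leq mf(a)+(N-m)f(b),$$
with equality only if all $\lambda_i\in\{a,b\}$. The logarithmic and the linear
terms cancel, so this inequality reads $\sum\lambda_i^2\geq ma^2+(N-m)b^2$.
As in (\ref{moments}), the two sides have the same mean value.\qed

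\bigskip

Powers below the rank are easier to handle. For $k=2$ the first step of the next
proof is the computation in \cite[Lemma 3.1]{N}.

\begin{proposition}\label{lower}---
Let $\alpha\in\kh^{1,1}(\omega)$ and $k\geq2$. If $\alpha^k$ is harmonic and
$\alpha^{k+1}$ is not identically zero, then $\alpha$ has constant eigenvalues.
\end{proposition}

\prf Put $\alpha_2=\omega(A^2\,\cdot\,,\cdot)$. Diagonalizing $A$ at a point one finds
$$\Lambda(\alpha^k)=k\tr(A)\,\alpha^{k-1}-k(k-1)\,\alpha^{k-2}\wedge\alpha_2 .$$
The left hand side is harmonic and $\tr(A)$ is constant, so
$\alpha^{k-2}\wedge d\alpha_2=0$. At a point where $\alpha$ has rank $r$, multiplication by
$\alpha^j$ is injective on $p$-forms if $p+j\leq r$. (Split off the kernel of
$\alpha$ and apply the linear Lefschetz theorem to the other factor.)
Hence $d\alpha_2=0$ on the non-empty open set $W$ where $r\geq k+1$.

At a point of $W$ choose a unitary basis that diagonalizes $A$, and let
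$T_{ij\bar l}=\nabla_i\alpha_{j\bar l}$. Since $\alpha$ and $\alpha_2$ are closed,
both $T_{ij\bar l}$ and
$\nabla_i(\alpha_2)_{j\bar l}=(\lambda_j+\lambda_l)T_{ij\bar l}$ are symmetric in
$i,j$. So $(\lambda_i-\lambda_j)T_{ij\bar l}=0$, and for all $p\geq1$
$$\partial_i\tr(A^p)=p\sum_j\lambda_j^{p-1}T_{ij\bar j}
=p\lambda_i^{p-1}\partial_i\tr(A)=0 .$$
The eigenvalues are therefore constant on each component of $W$, and hence on its closure.
It follows that the component is closed, so it is all of $X$.\qed

\section{The positive cone and the signature}\label{cone}

From now on $X$ is a hyperk\"ahler manifold. To apply Prop.\ \ref{convex} we
have to know the signs of the eigenvalues. They can be read off from the cohomology
class. The maximum principle is used in a similar way in \cite[Lemma 3.1]{GZ}.

\begin{proposition}\label{sign}---
Let $\alpha$ be a closed, everywhere non-degenerate real $(1,1)$-form on $X$.
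Then either $q(\alpha)>0$ and $\alpha$ is definite, or $q(\alpha)<0$ and $\alpha$
has signature $(n,n)$.
\end{proposition}

\prf The signature is the same at all points, and $q(\alpha)\neq0$ because
$\int_X\alpha^N\neq0$.

We first reduce to the case $\kk_X=\kc_X$. Write $\alpha$ as a difference of two
K\"ahler forms. By \cite[Thm.\ 15]{KS} both extend to smooth families of K\"ahler forms on the nearby
fibres of any deformation of $X$. On these fibres their difference is
non-degenerate, with the same signature and the same sign of $q$ as $\alpha$.
By (c) we may thus assume $\kk_X=\kc_X$.

If $q(\alpha)>0$, then one of $\pm\alpha$ equals $\omega'+i\partial\bar\partial\varphi$ with
$\omega'$ K\"ahler. This form is positive definite at a minimum of $\varphi$.

If $q(\alpha)<0$, then the hyperplane $[\alpha]^\perp$ meets $\kc_X$. So $[\alpha]$ is primitive
for some K\"ahler class. Write $\alpha=\beta+i\partial\bar\partial\varphi$, where $\beta$ is harmonic
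for the Ricci-flat metric in that class. By (b), at each point $\beta$ is
semipositive on one $n$-dimensional subspace and seminegative on another. At a
minimum of $\varphi$ we have $\alpha\geq\beta$, so $\alpha$ has at most $n$ negative
eigenvalues. At a maximum we see that it has at most $n$ positive ones.\qed

\section{Lagrangian foliations}\label{lag}

We now show that the conclusion of Prop.\ \ref{convex} is impossible on $X$.
Recall from \cite{Fr} that a K\"ahler manifold is \emph{special K\"ahler} if its real tangent bundle
is given a flat torsion free connection $\nabla$ that preserves the K\"ahler form and
satisfies $d^\nabla I=0$. We use the following form of a theorem of Lu \cite{Lu},
see \cite[Thm.\ 12]{BC}: \emph{if the metric of a special K\"ahler manifold is complete,
then $\nabla$ is the Levi-Civita connection.}

\begin{proposition}\label{nosplit}---
A K\"ahler form $\omega$ on $X$ is never the sum of two closed semipositive
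$(1,1)$-forms of constant rank $n$.
\end{proposition}

\prf Let $\beta$ be one of two such summands and let $\kf\subset TX$ be its
kernel in the real tangent bundle. This subbundle is $I$-invariant and integrable.
We claim that it is holomorphic. Granting this, the projection onto one kernel along the other is a
holomorphic tensor. By Bochner's principle it is parallel for any Ricci-flat
K\"ahler metric, which contradicts the irreducibility of the holonomy.

First, $\sigma|_\kf=0$ by an argument of Matsushita \cite{M}, cf.\ \cite{V15}. For $n=1$ there is nothing to show.
For $n\geq2$ note that $q(\beta)=0$. So in
$q(x\beta+y\omega+z\sigma+\bar z\bar\sigma)^n$ the coefficient of $x^n$ is a
multiple of $y^n$, and $\int_X\beta^n\omega^{n-2}\sigma\bar\sigma=0$ by the Fujiki relation. The
integrand is $\big|\sigma|_\kf\big|^2$ times a positive volume form.

Thus $v\mapsto\iota_v\re\sigma$ is an isomorphism from $\kf$ to the dual of
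$\kn=TX/\kf$, and it takes $I$ to the transpose of $I$. Along each leaf, $\kn$ and $\kn^*$ carry the
flat Bott connection, given by Lie derivatives. Let $\nabla$ be the corresponding
flat connection on the tangent bundle of the leaf. For sections $u,v$ of $\kf$,
Cartan's formula together with $d\sigma=0$ and $\sigma(u,v)=0$ gives
$${\cal L}_u\iota_v\sigma-{\cal L}_v\iota_u\sigma=\iota_{[u,v]}\sigma .$$
Since $\iota_v{\rm Im}\,\sigma=-\iota_{Iv}\re\sigma$, the real and the imaginary part of this equation are
$$\nabla_uv-\nabla_vu=[u,v],\qquad\nabla_u(Iv)-\nabla_v(Iu)=I[u,v].$$
So $\nabla$ is torsion free and $d^\nabla I=0$.

The form $\beta$ is a Bott-parallel positive $(1,1)$-form on $\kn$. With the
appropriate sign, its dual is a $\nabla$-parallel positive $(1,1)$-form on
$\kf\cong\kn^*$. It is closed on each leaf, because $\nabla$ is torsion free. So
every leaf is special K\"ahler. The leaves are complete, since their metrics come from a
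metric on the bundle $\kf$ over the compact manifold $X$.

By Lu's theorem $\nabla I=0$. Hence $I$ is Bott-parallel on $\kn$. This means that
$[\bar w,u]^{1,0}\in\kf^{1,0}$ for all sections $u$ of $\kf^{1,0}$ and all
$(0,1)$-vector fields $\bar w$. As $[\bar w,u]^{1,0}=\bar\partial_{\bar w}u$, the
subbundle $\kf^{1,0}$ is holomorphic.\qed

\section{Arbitrary K\"ahler metrics}

The results of the last three sections combine as follows.

\begin{theorem}\label{main}---
Let $X$ be a hyperk\"ahler manifold of dimension $N=2n$, let $\omega$ be any K\"ahler
form on $X$, and let $\alpha\in\kh^{1,1}(\omega)\setminus\IR\omega$. Let $2\leq k\leq N$.

{\it i)} The function $|\alpha|$ is not constant.

{\it ii)} The form $\alpha^k$ is not harmonic, unless it is identically zero.

{\it iii)} If $q(\alpha)\neq0$ or $k\leq n+1$, then $\alpha^k$ is not identically zero.
\end{theorem}

\prf Let $a<b$ be as in (\ref{mean}). If the eigenvalues of $\alpha$ were $a$
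and $b$ at all points, each with multiplicity $n$, then
$$\omega=\frac{\alpha-a\omega}{b-a}+\frac{b\omega-\alpha}{b-a}$$
would contradict Prop.\ \ref{nosplit}. Therefore \emph{neither of the assumptions i), ii)
of Prop.\ \ref{convex} can hold} (here $m=n$).

{\it i)} If $|\alpha|$ is constant, then $\sum\lambda_i^2=n(a^2+b^2)$ by
(\ref{moments}). This is the first assumption with $\psi(x)=x^2$.

{\it iii)} If $\alpha^k=0$, then $\alpha^N=0$, so $q(\alpha)=0$ and
$\{a,b\}=\{0,c\}$ for some $c$. If moreover $k\leq n+1$, then at each point at most $n$ eigenvalues are
non-zero. Their sum is $nc$, so $|\alpha|^2\geq nc^2$. By (\ref{moments}) equality
holds everywhere, contrary to {\it i)}.

{\it ii)} Suppose that $\alpha^k$ is harmonic and not identically zero. Then its cohomology class is
non-zero.

Let $k<N$. By {\it i)} and Prop.\ \ref{lower} we have $\alpha^{k+1}=0$. By {\it iii)} this implies
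$q(\alpha)=0$ and $k\geq n+1$. But then $\alpha^k$ is exact by (a), a contradiction.

Let $k=N$. Then $\prod\lambda_i=a^nb^n\neq0$, and Prop.\ \ref{sign} applies. If
$q(\alpha)>0$, we may assume that $\alpha$ is positive definite. Then $0<a<b$, and
the first assumption of Prop.\ \ref{convex} holds with $\psi(x)=-\log x$. If
$q(\alpha)<0$, then $a<0<b$ and $\alpha$ has signature $(n,n)$, so the second
assumption holds. Both are impossible.\qed

\bigskip

The same method describes how the harmonic forms depend on the metric.

\begin{theorem}\label{torelli}---
Let $\omega$ and $\omega'$ be K\"ahler forms on a hyperk\"ahler manifold with
$\omega'\in\kh^{1,1}(\omega)$. If $\omega'^N/\omega^N$ is constant, or if
$\omega\in\kh^{1,1}(\omega')$, then $\omega'\in\IR\omega$. In particular,
$\kh^{1,1}(\omega)=\kh^{1,1}(\omega')$ only if $\omega$ and $\omega'$ are proportional.
\end{theorem}

\prf Suppose that $\alpha=\omega'$ is not in $\IR\omega$. The first case contradicts Thm.\
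\ref{main}. In the second case $0<a<b$, and $c=\sum1/\lambda_i$ is constant.
Taking mean values in $P_\alpha'(0)=-cP_\alpha(0)$ and using (\ref{mean}) gives
$c=n/a+n/b$. So the first assumption of Prop.\ \ref{convex} holds with
$\psi(x)=1/x$ on $(0,\infty)$, which we have seen to be impossible.\qed

\begin{corollary}---
On a hyperk\"ahler manifold with $h^{1,1}>1$, the equivalent conditions of
\cite[Prop.\ 2.3]{H} fail for every K\"ahler form, whether or not $\kk_X=\kc_X$.\qed
\end{corollary}

\begin{remark}---
On a K3 surface, a non-zero primitive harmonic $(1,1)$-form of constant length would be a
symplectic form inducing the opposite orientation. So for $n=1$ one can also obtain Thm.\ \ref{main} from
Seiberg--Witten theory, cf.\ \cite{K}.
\end{remark}

\section{Ricci-flat metrics}

For a hyperk\"ahler metric the exception in Thm.\ \ref{main} does not occur.

\begin{proposition}\label{nondeg}---
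Let $g$ be a hyperk\"ahler metric on $X$ and let $\alpha\neq0$ be a real harmonic
two-form. Then $\alpha^N$ is not identically zero.
\end{proposition}

\prf Suppose that $\alpha^N=0$. Then $q(\alpha)=0$, and after scaling
$\alpha=\omega_{L_0}+\beta$ with $\beta$ invariant and
$q(\beta)=-q(\omega_{L_0})$. Acting by unit quaternions we get
$(\omega_L+\beta)^N=0$ for all $L$. We are therefore free to change the complex
structure, and by (c) we choose $I$ such that $\kk_X=\kc_X$.

Put $\omega=\omega_I$ and $\beta=\omega(A\,\cdot\,,\cdot)$, and let
$$E^\pm=\ker(A\mp1)=\ker(\omega\mp\beta),\qquad D=E^+\oplus E^-.$$
Then $JE^+=E^-$. Let $\ell\geq1$ be the smallest complex dimension of $E^+$ at a point of
$X$. We have $P_\beta(t)=(t^2-1)^\ell Q(t)$ with $Q$ even, and $G=Q(1)$ is a smooth
function on $X$. Over the non-empty open set $U=\{G\neq0\}$ the $E^\pm$ are
bundles of complex rank $\ell$. They are integrable, being kernels of closed forms.

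We shall prove that $E^+$ is parallel over $U$. This is a contradiction: the
metric is real analytic, so the holonomy group of any small ball is ${\rm Sp}(n)$
\cite[Ch.\ II, Sect.\ 10]{KN}.

\medskip

{\it Step 1. A path of Ricci-flat metrics.} For $t\in\IR$ let
$\omega_t=\omega(H_t\,\cdot\,,\cdot)$ be the Ricci-flat K\"ahler form in the class
$\cosh t\,[\omega]+\sinh t\,[\beta]\in\kc_X$, with metric $g_t$. We claim that on $U$
\begin{equation}\label{stretch}
H_t=e^{\pm t}\quad\mbox{on }E^\pm .
\end{equation}
(An equality case in a comparison of two Ricci-flat metrics is also the basis of \cite{FT}.)

Since $q(\omega_t)=q(\omega)$, we have $\omega_t^N=\omega^N$. So $\sigma=\omega_J+i\omega_K$ is scaled
as in (b) for all $g_t$, and $\re\sigma$ is the K\"ahler form of $g_t$ for the complex structure
$J_t=H_t^{-1}J$. The equation $J_t^2=-1$ says that $J^{-1}H_tJ=H_t^{-1}$.

The closed form $\Phi^\pm=(\omega\mp\beta)^{N-\ell}$ vanishes outside $U$. On $U$ it is $2^\ell(N-\ell)!\,G$
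times the volume form of $(E^\pm)^\perp$. The current ${\rm sgn}(G)\Phi^\pm$ is
closed as well. Indeed, let $\chi$ be a smooth odd function equal to $1$ on
$[1,\infty)$. Then the differentials of the forms $\chi(G/\varepsilon)\Phi^\pm$ are
uniformly bounded and vanish outside $\{0<|G|<\varepsilon\}$, so they tend to zero
in $L^1$. Pairing this current with $\omega^{\ell-1}\wedge\omega_t$ and with the
cohomologous form $\omega^{\ell-1}\wedge(\cosh t\,\omega+\sinh t\,\beta)$ gives
$$\big\langle|G|\tr_{E^\pm}H_t\big\rangle=\ell e^{\pm t}\langle|G|\rangle .$$
Here $\tr_E$ is the trace of the restriction of a hermitian form to $E$. As
$\tr_{E^-}H_t=\tr_{E^+}H_t^{-1}$, we find
$$\big\langle|G|\tr_{E^+}(e^{-t}H_t+e^tH_t^{-1}-2)\big\rangle=0 .$$
The operator in brackets is semipositive, and its kernel is the $e^t$-eigenspace of $H_t$. This proves
(\ref{stretch}) for $E^+$, and applying $J$ proves it for $E^-$.

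\medskip

{\it Step 2. Bounds along the path.} The derivative $\beta_t=\dot\omega_t$ is closed and
$\omega_t$-primitive, hence $g_t$-harmonic. It equals $\omega_t(A_t\,\cdot\,,\cdot)$ with
$A_t=H_t^{-1}\dot H_t$. Write $|\ |_t$, $\nabla^t$, $R_t$ for the norm, connection and
curvature of $g_t$, and $C$ for constants depending only on $N$. All $g_t$ have the same volume form, and by (\ref{moments})
$$\langle\tr H_t\rangle=N\cosh t,\qquad\langle|\beta_t|_t^2\rangle=N .$$
Moreover, $\langle|R_t|_t^2\rangle$ does not depend on $t$. For by the Chern--Weil formula on the
Ricci-flat K\"ahler manifold $(X,J_t,g_t)$, it is a fixed multiple of
$\int_Xp_1(X)(\re\sigma)^{N-2}$.

Let $u_t=(1+|\beta_t|_t^2)^{1/2}$ and $\Delta_t=\tr(\nabla^t)^2$. Bochner's formula gives
$$u_t\Delta_tu_t\geq|\nabla^t\beta_t|_t^2-|du_t|_t^2-C|R_t|_t|\beta_t|_t^2
\geq u_t^{-2}|\nabla^t\beta_t|_t^2-C|R_t|_t|\beta_t|_t^2 .$$
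Dividing by $u_t$ and integrating, we get
$\langle u_t^{-3}|\nabla^t\beta_t|_t^2\rangle\leq C\langle|R_t|_t|\beta_t|_t\rangle$, which is bounded
by Cauchy--Schwarz. Now apply Fatou's lemma to
$e^{-t}\tr H_t+u_t^2+u_t^{-3}|\nabla^t\beta_t|_t^2$. It shows that at almost every point of $X$
\begin{equation}\label{fatou}
\liminf_{t\to+\infty}\ e^{-t}\tr(H_t)\,|\nabla^t\beta_t|_t^2<\infty .
\end{equation}

{\it Step 3. The bundles $E^\pm$ are parallel in the directions of $D$.}
Let $v$ and $w$ be local sections of type $(1,0)$ of $E^-$ and $E^+$, respectively, and put
$z=[\bar w,v]^{1,0}$. Then $z=\nabla^t_{\bar w}v$ for every $t$.

By (\ref{stretch}), $v$ and $\bar w$ lie in the kernel of the closed $(1,1)$-form
$\omega_t-\cosh t\,\omega-\sinh t\,\beta$. So do their bracket and its
$(1,0)$-part. Thus $H_tz=(\cosh t+A\sinh t)z$, and adding the derivative in $t$ gives
$$(1+A_t)z=e^tH_t^{-1}(1+A)z .$$
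On the other hand $(1+A_t)v=0$ by (\ref{stretch}), so
$(1+A_t)z=-(\nabla^t_{\bar w}A_t)v$. Since $|v|_t|w|_t=|v||w|$, we obtain
$$\frac{e^{2t}|(1+A)z|^2}{\tr H_t}\leq|(1+A_t)z|_t^2\leq C\,|\nabla^t\beta_t|_t^2\,|v|^2|w|^2 .$$
By (\ref{fatou}) this forces $(1+A)z=0$ almost everywhere, hence everywhere. So $\nabla_{\bar w}v$ lies in
$E^-$. Replacing $\beta$ by $-\beta$ shows that $\nabla_{\bar v}w$ lies in $E^+$.

Together with the integrability of $E^\pm$, this says that $\nabla_{\bar x}$ preserves
$(E^\pm)^{1,0}$ for all $\bar x\in D^{0,1}$. Applying $J$, we see that it preserves
$(E^\mp)^{0,1}$ too. By conjugation, $\nabla_x$ preserves $E^\pm$ for all $x\in D$.

In particular, $D$ defines a totally geodesic foliation of $U$, and $\omega_I,\omega_J,\omega_K,\beta$
restrict to parallel forms on its leaves. Each leaf is locally a Riemannian product with factors
tangent to $E^+$ and $E^-$. The curvature of either factor annihilates the tangent space of the other and
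commutes with $J$. Hence the leaves are flat.

\medskip

{\it Step 4. Polynomials on the leaves.} From here on only $g$ is used. Let
$Y_1,\ldots,Y_{4(n-\ell)}$ be the sections of $D^\perp$ that lift coordinate fields on a local
leaf space. Along a leaf they form a Bott-parallel frame of $D^\perp$, and
$V_{ij}=[Y_i,Y_j]$ lies in $D$.

Let $\eta$ be one of the closed forms $\omega_I,\omega_J,\omega_K,\beta$. Since $\eta(D,D^\perp)=0$, the form
${\cal L}_{Y_i}\eta=d\iota_{Y_i}\eta$ vanishes on the leaves. The three K\"ahler forms determine
the metric, so the flow of $Y_i$ maps leaves isometrically to leaves. Therefore $Y_i$ is a
Jacobi field along the geodesics of a leaf, and $V_{ij}$ is a Killing field on each leaf. In
Euclidean coordinates $V_{ij}$ is affine. For $x\in D$ the equation $d\eta=0$ gives
$$x\cdot\eta(Y_i,Y_j)=\eta(V_{ij},x).$$
So $\eta(Y_i,Y_j)$ is a polynomial of degree at most two on each leaf.

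Let $p$ be the Pfaffian of $(\omega_I(Y_i,Y_j))$, i.e.\ the oriented volume of the frame.
It is also the Pfaffian for $\omega_J$ and $\omega_K$. The value of $\Phi^\pm$ on a
parallel frame of $E^\mp$ followed by the $Y_i$ is a non-zero constant times $Gp$. As
$\Phi^\pm$ is invariant under vector fields in $E^\pm$, the function $Gp$ is
constant on each leaf. This has two consequences. First, $1/G$ is a
polynomial along each geodesic in a leaf. Such a geodesic cannot reach $\{G=0\}$ in finite
time, so the leaves are complete, with universal cover $\IR^{4\ell}$. Second, the
finite measure $|G|\omega^N$ is locally the product of the volume of the leaves and a
measure on the leaf space.

It follows that the geodesic flow on the unit sphere bundle of $D$ is complete and preserves a finite
smooth positive measure. By Poincar\'e recurrence,
\begin{equation}\label{rec}
\parbox{0.8\textwidth}{\it a smooth function on $U$ that is a polynomial on the universal
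cover of every leaf is constant on every leaf.}
\end{equation}
Indeed, it is constant along every recurrent geodesic, so its derivative along $D$
vanishes almost everywhere.

In particular, $G$ and $p$ are constant on the leaves. We extend the Bott-parallel frame $(Y_i)$ over the
universal cover of a leaf. In this frame the matrices of $\omega_I,\omega_J,\omega_K$ are polynomial
and have polynomial inverses. The same is then true of $I,J,K$ and $g$ on $D^\perp$.

\medskip

{\it Step 5. The normal bundle of a leaf is flat.} Let $\theta$ be the difference of the
Levi-Civita connection and the Bott connection on $D^\perp$ along the leaves, and let $R^\perp$ be
the curvature of the former. In the frame $(Y_i)$ we have
$$2g(\theta(x)Y_i,Y_j)=x\cdot g(Y_i,Y_j)-g(V_{ij},x),\qquad R^\perp=d\theta+\theta\wedge\theta .$$
So $|\theta|^2$ and $|R^\perp|^2$ are polynomials on $\IR^{4\ell}$, and they are constant by
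(\ref{rec}). As a two-form on the leaf, $R^\perp$ is invariant under $I,J,K$, hence
primitive of type $(1,1)$. Thus, with a constant $c\neq0$,
$$c\,|R^\perp|^2\omega^{2\ell}=\tr(R^\perp\wedge R^\perp)\wedge\omega^{2\ell-2}
=d\Big(\tr\big(\theta\wedge R^\perp-\tfrac13\theta^3\big)\wedge\omega^{2\ell-2}\Big).$$
The form in the large brackets is bounded. Stokes' theorem on large balls in $\IR^{4\ell}$ gives $R^\perp=0$.

\medskip

{\it Step 6. Conclusion.} Fix $x\in D$ and put $\kappa(y)=g(R(y,x)x,y)$ for $y\in D^\perp$. For
$L=I,J,K$ the Bianchi identity gives
$$\kappa(y)+\kappa(Ly)=g(R(x,Lx)Ly,y)=0 .$$
As $K=IJ$, this implies $\kappa=0$. The symmetric operator $R(\,\cdot\,,x)x$ also vanishes on $D$, so it is zero.

By the Jacobi equation, the $Y_i$ are affine functions on $\IR^{4\ell}$ with respect to a
parallel orthonormal frame of $D^\perp$. Their determinant $\pm p$ is constant.
Hence $\beta|_{D^\perp}$ has polynomial coefficients in the parallel frame as well. These are
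bounded, because $X$ is compact, and so they are constant. With Step 3 we get
$\nabla_xA=0$ for all $x\in D$.

Finally, let $x\in D^{1,0}$ and let $y$ be any vector of type $(1,0)$. Since $\beta$ is closed,
$(\nabla_yA)x=(\nabla_xA)y=0$. The operator $\nabla_yA$ anticommutes with $J$, so it annihilates
$D^{0,1}$ too. By conjugation, $\nabla_yA$ vanishes on $D$ for every tangent vector $y$. Hence
$E^+$ is parallel over $U$, which is the desired contradiction.\qed

\begin{theorem}\label{ricci}---
Let $g$ be a hyperk\"ahler metric on a hyperk\"ahler manifold of dimension $N$, and let
$\alpha$ be a real harmonic two-form. The following are equivalent:

{\it i)} The form $\alpha$ is parallel.

{\it ii)} The form $\alpha$ has constant length.

{\it iii)} The form $\alpha^k$ is harmonic for at least one $k$ with $2\leq k\leq N$.
\end{theorem}

\prf Clearly {\it i)} implies {\it ii)} and {\it iii)}. By (b), $\alpha$ is of type $(1,1)$ on the
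hyperk\"ahler manifold $(X,L)$ for some $L$. If $\alpha$ is not parallel, then
$\alpha\notin\IR\omega_L$, and by Prop.\ \ref{nondeg} none of $\alpha^2,\ldots,\alpha^N$
is identically zero. So {\it ii)} and {\it iii)} fail by Thm.\ \ref{main}.\qed

\section{Examples and a question}

The following examples show why the hypotheses are needed.

\bigskip

{\bf Reducible manifolds.} On a flat torus all harmonic forms are parallel. On a
product $(X_1\times X_2,\omega_1+\omega_2)$ the form $\omega_1-\omega_2$ is parallel. So it is not enough in
Thm.\ \ref{main} that $X$ carries a holomorphic symplectic form.

\bigskip

{\bf Forms of mixed type.} Thm.\ \ref{ricci} covers all real two-forms, whereas Thm.\
\ref{main} is restricted to type $(1,1)$. The restriction is necessary. Let
$\omega$ be a Ricci-flat K\"ahler form on a K3 surface and let
$\beta\in\kh^{1,1}(\omega)$ be primitive and non-zero. For small $\varepsilon>0$
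consider the Monge--Amp\`ere equation
$$(\omega+i\varepsilon\beta+i\partial\bar\partial\varphi)^2=c\,\sigma\bar\sigma$$
for a complex valued function $\varphi$ (cf.\ \cite{Le}). The constant $c$ is fixed by integration,
and it is real and positive. At $\varepsilon=0$, $\varphi=0$ the linearization is the
Laplacian, so the implicit function theorem provides a small smooth solution.

Write the form in brackets as $\omega'+i\beta'$ with $\omega',\beta'$ real. Then $\omega'$ is K\"ahler,
$\omega'\wedge\beta'=0$ and $\omega'^2-\beta'^2=c\,\sigma\bar\sigma$. The two-form
$\alpha=\beta'+\sqrt{2c}\,\re\sigma$ is $\omega'$-harmonic, and so is its square $\alpha^2=\omega'^2$.
Yet $\alpha$ is not parallel, because its $(1,1)$-part $\beta'$ has non-constant length by Thm.\ \ref{main}.

\bigskip

For K\"ahler metrics that are not Ricci-flat one case remains. If
$q(\alpha)=0$ and $k\geq n+2$, then $\alpha^k$ is exact, and it is harmonic precisely
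when it vanishes. The proof of Prop.\ \ref{nondeg} uses the quaternionic symmetry
of the metric and does not apply.

\bigskip

{\bf Question.} --- Let $\omega$ be an arbitrary K\"ahler form on a hyperk\"ahler manifold of
dimension at least four. Is every non-zero $\alpha\in\kh^{1,1}(\omega)$ with $q(\alpha)=0$
non-degenerate at some point?

\end{document}
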